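\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[round,comma,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}

\begin{document}

\title{On the Limit Distributions of the Adaptive LASSO Estimator:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{ps09} determined all limit distributions of the adaptive LASSO
estimator in an orthogonal Gaussian regression model when the true
parameter may vary with sample size. We give a short proof of this
classification, for both tuning regimes and both scalings. It rests on one
observation: a small relative change in the least squares estimator causes
only a small relative change in the amount by which that estimator is
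shrunk, whatever the tuning parameter. Under consistent tuning the proof
needs no finite-sample distribution, no model selection probabilities and
no expansions, and parameters at the selection threshold are not a special
case. The argument also covers every positive exponent in the adaptive
weights, as well as non-normal errors. Self-contained proofs of the
accompanying theorems on the uniform convergence rate and on estimating the
distribution function are included.

\textit{MSC 2020 subject classification}. Primary 62E20, 62F12, 62J07.

\textit{Key words and phrases}. Adaptive LASSO, shrinkage,
moving-parameter asymptotics, limit distribution, oracle property.
\end{abstract}

\section{Introduction}

Penalized least squares methods such as the LASSO of \cite{tib96}, the SCAD
estimator of \cite{fl01} and the adaptive LASSO of \cite{zou06} select a
model and estimate its coefficients in a single step. Their limit
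distributions depend on how the limit is taken. With the true parameter
held fixed, the last two can be tuned to behave asymptotically like least
squares in the correct model, which is known as the `oracle' property. When
the parameter moves with sample size, other limits appear; see \cite{kf00},
\cite{lp05} and \cite{pl09}. For the adaptive LASSO with orthogonal
regressors the complete list was found by \cite{ps09}, abbreviated PS
below. Their central result, Theorem~5, concerns tuning that makes model
selection consistent. The $n^{1/2}$-scaled estimation error may then tend
to a constant, tend to a shifted normal variable, or diverge. Their
Theorems~4 and~6 complete the classification by treating conservative
tuning and scaling by the uniform convergence rate.

In this note we give a simpler proof of these three theorems. PS compute
the finite-sample cumulative distribution function (cdf), which involves
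the two roots of a quadratic, and follow each root through the various
asymptotic regimes. We look instead at the amount by which the least
squares estimator $\bar y$ is moved towards zero, which for tuning
parameter $\mu_n$ is
\[
\min\bigl(|\bar y|,\ \mu_n^2/|\bar y|\bigr).
\]
Multiplying $\bar y$ by $q>0$ multiplies this minimum by a factor between
$q$ and $1/q$. If the true parameter satisfies
$n^{1/2}|\theta_n|\to\infty$, then $\bar y/\theta_n\to1$ in probability, so
the random shrinkage is asymptotically equivalent to a nonrandom one. If
$n^{1/2}\theta_n$ has a finite limit, continuity gives the answer. Neither
step depends on the tuning regime or on whether the estimator is zero.

The results of PS have been extended in several directions. \cite{ps11} and
\cite{sch16} derive finite-sample distributions and their limits for
thresholding estimators with unknown error variance and many regressors.
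\cite{as23} allow correlated regressors and obtain the limit under scaling
by the uniform rate through convergence of minimizers. Closest in approach
is \cite{rs25}, whose analysis of a cointegrating regression with one
regressor starts from the closed form of the estimator as a function of
least squares. We claim no novelty for that starting point, nor for the
closed form, which is the nonnegative garrote rule (\cite{bre95},
\cite{gao98}). What we add is the relative-change bound and the resulting
reduction of all sequences with $n^{1/2}|\theta_n|\to\infty$ to one case.
For completeness we also prove the other theorems of PS. There the ideas
are known: the rate follows from a bound contained in Lemma~1 of
\cite{as23}, and the impossibility results follow from the two-point and
contiguity arguments of \cite{lp06}, which we write out. No result from any
of these papers is assumed.

Section~\ref{model} fixes the setting. Section~\ref{theory} records three
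properties of the shrinkage and states the results, the main one being
Theorem~\ref{consistent}. Section~\ref{concl} concludes, and the proofs are
in the appendix.

\section{The Model and the Estimator\label{model}}

The theorems of PS concern a Gaussian linear regression with known error
variance and design matrix satisfying $X'X=nI_k$. The estimator is then
computed coordinate by coordinate, and the theorems are stated for the
resulting location model. Thus let $y_1,\dots,y_n$ be independent
$N(\theta,1)$ variables with joint law $P_{n,\theta}$ and mean $\bar y$.
For a nonrandom $\mu_n>0$, the adaptive LASSO estimator $\hat\theta_A$
minimizes
\begin{equation}
n(\bar y-\vartheta)^2+2n\mu_n^2|\vartheta|/|\bar y|  \label{objective}
\end{equation}
over $\vartheta\in\R$, and is zero if $\bar y=0$. This is soft-thresholding
at level $\mu_n^2/|\bar y|$: the minimizer is obtained by moving $\bar y$
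towards zero by that amount, stopping at zero. Hence
\begin{equation}
\hat\theta_A=\bar y-s(\bar y,\mu_n),\qquad
s(x,m)=\sign(x)\min\bigl(|x|,\ m^2/|x|\bigr),  \label{closed}
\end{equation}
with $s(0,m)=0$. We allow $0\le m\le\infty$, so that $s(x,0)=0$ and
$s(x,\infty)=x$.

Under $P_{n,\theta}$, let $F_{n,\theta}$ be the cdf of
$n^{1/2}(\hat\theta_A-\theta)$ and $G_{n,\theta}$ the cdf of
$\mu_n^{-1}(\hat\theta_A-\theta)$. Throughout, $Z$ is a standard normal
variable, $\Phi$ is its cdf, and $\Rbar=[-\infty,\infty]$. Given parameters
$\theta_n$, put
\[
m_n=n^{1/2}\mu_n,\qquad \nu_n=n^{1/2}\theta_n,\qquad
\zeta_n=\theta_n/\mu_n=\nu_n/m_n.
\]
The tuning is called \emph{conservative} if $m_n$ has a finite limit and
\emph{consistent} if $m_n\to\infty$. PS also assume $\mu_n\to0$ in their
asymptotic results; we need this only for uniform consistency.

\section{Theoretical Results\label{theory}}

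\subsection{The amount of shrinkage}

Three properties can be read off from (\ref{closed}).

\begin{enumerate}
\item[(S1)] \emph{Scaling.} For $a>0$ we have $s(ax,am)=a\,s(x,m)$.

\item[(S2)] \emph{Continuity.} The function $s$ is continuous on
$\R\times[0,\infty]$; at $x=0$ this follows from $|s(x,m)|\le|x|$. The
function $h=s(\cdot,1)$ equals $u$ for $|u|\le1$ and $1/u$ for $|u|\ge1$,
so it is continuous on $\Rbar$ if we set $h(\pm\infty)=0$.

\item[(S3)] \emph{Relative change.} For $x\ne0$, $0<m<\infty$ and $q>0$,
\[
\min(q,1/q)\le\frac{s(qx,m)}{s(x,m)}\le\max(q,1/q).
\]
Indeed, the sign in (\ref{closed}) is unchanged, and the two entries of the
minimum are multiplied by $q$ and by $1/q$.
\end{enumerate}

\subsection{The uniform convergence rate}

The following bound gives Theorem~2 of PS.

\begin{theorem}
\label{rate}
Let $a_n=\min(n^{1/2},\mu_n^{-1})$. For every $M\ge0$,
\[
\sup_{n\ge1}\,\sup_{\theta\in\R}
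P_{n,\theta}\bigl(a_n|\hat\theta_A-\theta|>M\bigr)\le\Pr(|Z|>M-1).
\]
If $\mu_n\to0$, then
$\sup_{\theta}P_{n,\theta}(|\hat\theta_A-\theta|>\varepsilon)\to0$ for
every $\varepsilon>0$.
\end{theorem}

\subsection{The distribution of the estimator}

\subsubsection{Finite samples}

Under $P_{n,\theta_n}$ the variable $n^{1/2}\bar y$ is distributed as
$\nu_n+Z$. By (\ref{closed}) and (S1), $F_{n,\theta_n}$ is therefore the
cdf of $T_n(Z)$, and $G_{n,\theta_n}$ that of $T_n(Z)/m_n$, where
\begin{equation}
T_n(z)=z-s(\nu_n+z,m_n).  \label{rep}
\end{equation}

For the limit theorems under consistent tuning, (\ref{rep}) is all we need.
PS express the conservative limit as a cdf, so we also compute the cdf
$H_{\nu,m}$ of $Z-s(\nu+Z,m)$ for $\nu\in\R$ and $0\le m<\infty$. The
continuous function $g(y)=y-s(y,m)$ vanishes on $[-m,m]$. Elsewhere it
equals $y-m^2/y$ and is strictly increasing. Solving $y-m^2/y=w$ shows that
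$g(y)\le w$ if and only if $y\le w/2\pm\sqrt{w^2/4+m^2}$, with the plus
sign for $w\ge0$ and the minus sign for $w<0$. Taking $y=\nu+Z$ and
$w=\nu+x$ gives
\begin{equation}
H_{\nu,m}(x)=\Phi\left(\frac{x-\nu}{2}\pm
\sqrt{\Bigl(\frac{x+\nu}{2}\Bigr)^2+m^2}\right),  \label{cdf}
\end{equation}
with the plus sign exactly when $x+\nu\ge0$. In particular
$F_{n,\theta_n}=H_{\nu_n,m_n}$, which is the finite-sample formula of PS.

\subsubsection{Large samples}

All limit distributions come from pointwise limits of the functions $T_n$.
Define
\begin{equation}
b_n=s(\nu_n,m_n)=m_nh(\zeta_n)=
\begin{cases}
n^{1/2}\theta_n & \text{if }|\zeta_n|\le1,\\
n^{1/2}\mu_n^2/\theta_n & \text{if }|\zeta_n|\ge1.
\end{cases}  \label{bn}
\end{equation}
This is the scaled shrinkage that would be applied if $\bar y$ were equal
to $\theta_n$.

\begin{proposition}
\label{pointwise}
For every $z\in\R$ the following statements hold.
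\begin{enumerate}
\item[(a)] If $\nu_n\to\nu\in\R$ and $m_n\to m\in[0,\infty]$, then
$T_n(z)\to z-s(\nu+z,m)$.
\item[(b)] If $|\nu_n|\to\infty$ and $b_n\to b\in\Rbar$, then
$T_n(z)\to z-b$.
\end{enumerate}
\end{proposition}

Every sequence $(\theta_n,\mu_n)$ has a subsequence to which (a) or (b)
applies, so the proposition accounts for all accumulation points of
$F_{n,\theta_n}$.

\paragraph{Conservative tuning}

The first consequence is Theorem~4 of PS.

\begin{theorem}
\label{conservative}
Let $m_n\to m\in[0,\infty)$ and $\nu_n\to\nu\in\Rbar$. The weak limit of
$F_{n,\theta_n}$ is $H_{\nu,m}$ if $\nu$ is finite, and $\Phi$ otherwise.
\end{theorem}

\paragraph{Consistent tuning}

We come to the main result, Theorem~5 of PS.

\begin{theorem}
\label{consistent}
Let $m_n\to\infty$ and $\zeta_n\to\zeta\in\Rbar$. For $\theta_n\ne0$ write
$r_n=n^{1/2}\mu_n^2/\theta_n$.
\begin{enumerate}
\item When $\zeta=0$ and $\nu_n\to\nu\in\R$, the weak limit of
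$F_{n,\theta_n}$ is pointmass at $-\nu$.

\item Let $\tau\in\{-1,1\}$, and let one of the following hold:
\begin{enumerate}
\item[(i)] $\zeta=0$ and $\tau\nu_n\to\infty$;
\item[(ii)] $0<\tau\zeta<\infty$;
\item[(iii)] $\tau\zeta=\infty$ and $\tau r_n\to\infty$.
\end{enumerate}
Then, for every real $x$, $F_{n,\theta_n}(x)$ tends to $1$ if $\tau=1$ and
to $0$ if $\tau=-1$.

\item When $|\zeta|=\infty$ and $r_n\to r\in\R$, the weak limit of
$F_{n,\theta_n}$ is $\Phi(\cdot+r)$.
\end{enumerate}
\end{theorem}

Parts 2 and 3 are instances of the single statement
$F_{n,\theta_n}(x)\to\Phi(x+b)$; their hypotheses serve only to identify
$b=\lim b_n$. The three cases of Theorem~6 of PS merge in a similar way.

\begin{theorem}
\label{rescaled}
Let $m_n\to\infty$ and $\zeta_n\to\zeta\in\Rbar$. The weak limit of
$G_{n,\theta_n}$ is pointmass at $-h(\zeta)$. This point is $-\zeta$ for
$|\zeta|<1$, is $-1/\zeta$ for $1\le|\zeta|<\infty$, and is $0$ for
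$|\zeta|=\infty$.
\end{theorem}

For $\theta_n=\mu_n$ the limit is pointmass at $-1$. The rate in
Theorem~\ref{rate} therefore cannot be improved under consistent tuning.

\subsubsection{Remarks}

\begin{remark}
\normalfont
The proof of Theorem~\ref{consistent} in PS has four ingredients: the
finite-sample cdf, the limits of the selection probabilities (their
Proposition~1), a Taylor expansion of the roots in (\ref{cdf}) when
$|\zeta|=\infty$ (their Proposition~15), and separate calculations for the
roots when $1\le|\zeta|<\infty$. Their proof of Theorem~\ref{rescaled}
analyses the rescaled roots once more. None of these steps occurs in our
proofs of the two theorems.\footnote{This step-by-step comparison is with
PS only. Our description of the later papers, which treat more general
models, is based on their main texts.}

One could also avoid the cdf by splitting (\ref{closed}) according to
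whether $\hat\theta_A=0$. For $|\zeta|=1$, however, both branches can keep
positive probability, and these probabilities need not converge. Property
(S3) makes the split unnecessary, because it holds even when $x$ and $qx$
lie on different sides of the threshold.
\end{remark}

\begin{remark}
\normalfont
\cite{zou06} allows any exponent $\gamma>0$ in the weights, while PS treat
$\gamma=1$. If the penalty in (\ref{objective}) is replaced by
$2n\mu_n^{1+\gamma}|\vartheta|/|\bar y|^\gamma$, then (\ref{closed}) holds
with
\[
s(x,m)=\sign(x)\min\bigl(|x|,\ m^{1+\gamma}/|x|^\gamma\bigr).
\]
Scaling and continuity are unaffected, and (S3) holds with $q^{-\gamma}$ in
place of $1/q$. The proofs of Proposition~\ref{pointwise} and of
Theorems~\ref{consistent} and~\ref{rescaled} thus apply unchanged, now with
$r_n=\sign(\theta_n)n^{1/2}\mu_n^{1+\gamma}/|\theta_n|^\gamma$ and with the
limit $-h(\zeta)$ computed from $h(u)=\sign(u)\min(|u|,|u|^{-\gamma})$. No
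analogue of (\ref{cdf}) is required.
\end{remark}

\begin{remark}
\normalfont
Theorems~\ref{conservative}--\ref{rescaled} remain true if the errors
$y_i-\theta_n$ are independent draws from any fixed distribution with mean
zero and variance one. Indeed, $n^{1/2}(\hat\theta_A-\theta_n)=T_n(Z_n)$,
where $Z_n=n^{1/2}(\bar y-\theta_n)$ converges to $Z$ in distribution. By
Skorokhod's representation theorem we may assume $Z_n\to Z$ almost surely.
The pointwise limits in the appendix hold, with the same proofs, when $z$
is replaced by a sequence $z_n\to z$.
\end{remark}

\subsection{Estimating the distribution of the estimator}

The last statement collects Theorems~12--14 of PS. Estimators may be
randomized, and $\Delta(t,m)=\Phi(t+m)-\Phi(t-m)$ for $0\le m\le\infty$.

\begin{theorem}
\label{impossible}
Fix $t\in\R$ and $c>|t|$.
\begin{enumerate}
\item For every $n$, every $\varepsilon<\Delta(t,m_n)/2$ and every
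estimator $\hat F_n$,
\begin{equation}
\sup_{|\theta|<c/n^{1/2}}
P_{n,\theta}\bigl(|\hat F_n-F_{n,\theta}(t)|>\varepsilon\bigr)\ge1/2.
\label{lowerF}
\end{equation}
If $m_n\to m\in[0,\infty]$ and $\varepsilon<\Delta(t,m)/2$, then from some
$n$ on (\ref{lowerF}) holds for all estimators.

\item Let $m_n\to m\in[0,\infty]$ and $\varepsilon<\Delta(t,m)/2$. If
$\hat F_n-F_{n,0}(t)\to0$ in $P_{n,0}$-probability, as it does for any
consistent estimator, then the supremum in (\ref{lowerF}) tends to $1$.
Hence $F_{n,\theta}(t)$ has no uniformly consistent estimator when $m>0$.

\item For every $n$, every $\varepsilon<\Delta(m_nt,m_n)/2$ and every
estimator $\hat G_n$,
\begin{equation}
\sup_{|\theta|<c\mu_n}
P_{n,\theta}\bigl(|\hat G_n-G_{n,\theta}(t)|>\varepsilon\bigr)\ge1/2.
\label{lowerG}
\end{equation}
Let $m_n\to\infty$, and let either $|t|<1$ and $\varepsilon<1/2$, or
$|t|=1$ and $\varepsilon<1/4$. Then from some $n$ on (\ref{lowerG}) holds
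for all estimators.
\end{enumerate}
\end{theorem}

\section{Conclusion\label{concl}}

On the $n^{1/2}$ scale, the classification of PS reduces to two
alternatives. If the true parameter stays within order $n^{-1/2}$ of zero,
one passes to the limit in the formula for the estimator. If
$n^{1/2}|\theta_n|\to\infty$, the scaled error is that of least squares
minus $b_n(1+o_P(1))$, with $b_n$ nonrandom. The standard normal limit, the
shifted normal limits and the escape of mass correspond to $b_n$ tending to
zero, to a nonzero real number and to $\pm\infty$. On the $\mu_n^{-1}$
scale under consistent tuning the noise vanishes, and only the shrinkage
$h(\zeta)$ remains.

\appendix

\section{Appendix}

\noindent\textbf{Proof of Theorem \ref{rate}:}
A minimum of two positive numbers is at most their geometric mean, so
$|s(\bar y,\mu_n)|\le\mu_n$. Hence
$a_n|\hat\theta_A-\theta|\le n^{1/2}|\bar y-\theta|+1$, which gives the
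first claim. For the second take $M=a_n\varepsilon\to\infty$.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{pointwise}:}
Part (a) is (S2). In part (b), for large $n$ we have $\nu_n+z=q_n\nu_n$
with $0<q_n=1+z/\nu_n\to1$. By (S3), $s(\nu_n+z,m_n)/b_n\to1$. Therefore
$T_n(z)=z-b_n(1+o(1))\to z-b$.
\hfill$\blacksquare$

\medskip
In the next three proofs we pass from pointwise limits to cdfs by bounded
convergence: if $V_n\to V$ pointwise in $\Rbar$, then
$\Pr(V_n\le x)\to\Pr(V\le x)$ for every real $x$ with $\Pr(V=x)=0$. In the
situation of Proposition~\ref{pointwise}(b) this gives
\begin{equation}
F_{n,\theta_n}(x)\to\Phi(x+b)\qquad\text{for all }x\in\R,  \label{shift}
\end{equation}
where $\Phi(-\infty)=0$ and $\Phi(\infty)=1$.

\medskip
\noindent\textbf{Proof of Theorem \ref{conservative}:}
For finite $\nu$, Proposition~\ref{pointwise}(a) gives
$T_n(Z)\to Z-s(\nu+Z,m)$, whose cdf is $H_{\nu,m}$. For infinite $\nu$ we
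have $|b_n|\le m_n^2/|\nu_n|\to0$, and (\ref{shift}) applies with $b=0$.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{consistent}:}
In part~1, Proposition~\ref{pointwise}(a) gives
$T_n(z)\to z-s(\nu+z,\infty)=-\nu$.

In parts~2 and~3 we have $|\nu_n|\to\infty$, by assumption if $\zeta=0$ and
because $\nu_n=m_n\zeta_n$ otherwise. By (\ref{bn}), eventually $b_n=\nu_n$
if $\zeta=0$, and eventually $b_n=r_n$ if $|\zeta|=\infty$. In case (ii),
$\tau b_n/m_n\to\tau h(\zeta)>0$. Thus $\tau b_n\to\infty$ in part~2 and
$b_n\to r$ in part~3, and (\ref{shift}) proves both.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{rescaled}:}
By (S1) and the continuity of $h$ on $\Rbar$, we have
$T_n(z)/m_n=z/m_n-h(\zeta_n+z/m_n)\to-h(\zeta)$ for every $z$.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{impossible}:}
For $\theta=\nu/n^{1/2}$ write $Q_{n,\nu}=P_{n,\theta}$ and
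$f_n(\nu)=F_{n,\theta}(t)$. [For a randomized estimator, adjoin the
independent randomization to the sample; likelihood ratios do not change.]
By (\ref{cdf}), $f_n(-t)=\Phi(t+m_n)$, whereas $f_n(\nu)\to\Phi(t-m_n)$ as
$\nu\uparrow-t$. So $f_n$ jumps by $\Delta(t,m_n)$ at the point
$-t\in(-c,c)$.

For part~1 let $E_\nu=\{|\hat F_n-f_n(\nu)|>\varepsilon\}$ and
$p=Q_{n,-t}(E_{-t})$. If $\nu<-t$ is close enough to $-t$, then
$f_n(-t)-f_n(\nu)>2\varepsilon$, so $E_\nu$ contains the complement of
$E_{-t}$. By Scheff\'e's lemma,
\[
Q_{n,\nu}(E_\nu)\ge1-Q_{n,\nu}(E_{-t})\to1-p\qquad
\text{as }\nu\uparrow-t.
\]
The supremum in (\ref{lowerF}) is thus at least $\max(p,1-p)\ge1/2$. The
large-sample claim follows from $\Delta(t,m_n)\to\Delta(t,m)$.

For part~2 choose $\varepsilon'$ with
$\varepsilon<\varepsilon'<\Delta(t,m)/2$. For large $n$ the jump exceeds
$2\varepsilon'$, so some $v_n\in(-c,c)$ satisfies
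$|f_n(v_n)-f_n(0)|>\varepsilon'$. On the event
$A_n=\{|\hat F_n-f_n(v_n)|\le\varepsilon\}$ we have
$|\hat F_n-f_n(0)|>\varepsilon'-\varepsilon$, whence $Q_{n,0}(A_n)\to0$.
The likelihood ratio $dQ_{n,v}/dQ_{n,0}=\exp(vn^{1/2}\bar y-v^2/2)$ has
second moment $\exp(v^2)$ under $Q_{n,0}$. The Cauchy--Schwarz inequality
now gives $Q_{n,v_n}(A_n)\le\exp(c^2/2)\,Q_{n,0}(A_n)^{1/2}\to0$, as
required.

Since $G_{n,\theta}(t)=F_{n,\theta}(m_nt)$, inequality (\ref{lowerG}) is
(\ref{lowerF}) with $(m_nt,m_nc)$ in place of $(t,c)$. Finally, as
$m_n\to\infty$, $\Delta(m_nt,m_n)$ tends to $1$ for $|t|<1$ and to $1/2$
for $|t|=1$.
\hfill$\blacksquare$

\end{document}
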